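\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,array}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\A{\mathcal A}
\def\E{\mathbb E}
\def\sH{\mathsf H}
\def\sI{\mathsf I}
\def\tx{\tilde x}
\def\tX{\tilde X}
\def\Os{O^{*}}

\begin{document}
\title{The Cost of Unknown Fading in the Two-User Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the fading gains of an interference channel are not known in advance, every coherence interval must pay for learning them, and the smallest possible payment has been unknown. This paper studies the symmetric two-user Rayleigh block-fading interference channel with coherence time $T$, interference exponent $\alpha$, and no channel state information (CSI) at any node. We show that its sum generalized degrees of freedom equal $W(\alpha)-c(\alpha)/T+o(1/T)$, where $W$ is the W-curve of Etkin, Tse and Wang, and we find $c(\alpha)$ for every $\alpha\ge0$. The main case is $1/2<\alpha<1$. There, the best earlier scheme is strictly suboptimal for long coherence times, except at $\alpha=2/3$. Our scheme places lattice data in the pilot slot of the other user, so that the unintended receiver absorbs these data into its own channel estimate. The matching outer bound rests on a multiscale inequality of sum--product type, which limits the total information that the two users can hide from each other's receivers to $\min\{1-\alpha,|3\alpha-2|\}$ per block. The optimal cost has a corner at $\alpha=3/4$ that has no counterpart in the W-curve.
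\end{abstract}

\section{Introduction}

A receiver in a mobile network must learn the gain of its own link and, if it is to remove interference, the gain of the interfering link as well. Both must be learned anew whenever the fading changes. Even for two users, the least amount of resources that this requires has been an open problem.

With known gains, Etkin \emph{et al.}~\cite{ETW} showed that Han--Kobayashi coding~\cite{HK} is within one bit of capacity. If the interference-to-noise ratio is $\rho^\alpha$ at signal-to-noise ratio $\rho$, the sum generalized degrees of freedom (gDoF) are
\begin{equation}
W(\alpha)=\min\big\{2,\ 2\max\{\alpha,1-\alpha\},\ \max\{\alpha,2-\alpha\}\big\}.
\end{equation}
Sebastian \emph{et al.}~\cite{SKD} obtained the same curve under fading known only at the receivers. Marzetta and Hochwald~\cite{MH} studied block fading that is known nowhere, and Zheng and Tse~\cite{ZT} proved that pilots attain the degrees of freedom of the point-to-point channel in that model.

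Sebastian and Diggavi~\cite{SD} initiated the study of the interference channel without CSI. Two pilots per block achieve $(1-2/T)W(\alpha)$, and they showed that this is improved in several regimes by noncoherent rate splitting, by treating interference as noise, or by time division. Their results are inner bounds. We know of no outer bound in the literature that determines the loss due to unknown fading for $1/2<\alpha<1$, even to first order in $1/T$.

This paper determines the first-order loss for every $\alpha$. We begin with two schemes for $1/2<\alpha<1$. They use the principle of product superposition, due to Li and Nosratinia~\cite{LN1,LN2} and extended by Fadel and Nosratinia~\cite{FN}: data for one receiver can ride on a pilot if the other receiver regards them as part of its channel. In those works a single transmitter forms the product. Here the transmitters are separate, and the data in the pilot slot reappear in the interference, multiplied by the other user's data. We choose lattices for which this product occupies no additional room. Lattice alignment~\cite{BPT,Mot} and discrete inputs treated as noise~\cite{DTD} are established tools for channels with known gains.

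We then prove that no code does better. The outer bound reduces the problem to the amount of information that each user hides from the other user's receiver. We show that hiding information at some signal level forces a user's input to contain a shifted copy of the other user's signal levels. If both users hide too much, repeated shifts reach levels that every good code must leave empty. The proof compares pairs of inputs that produce the same output, as in Kaufman's projection theorem~\cite{Kau} and the aligned image sets of Davoodi and Jafar~\cite{DJ}. It tracks entropy scale by scale, in the spirit of Hochman~\cite{Hoc}. Additive combinatorics was earlier applied to interference channels by Etkin and Ordentlich~\cite{EO}.

Table~\ref{tab} lists the results. Outside $1/2<\alpha<1$, short outer bounds show that the schemes of~\cite{SD} already have the optimal cost.

\begin{table}[t]
\centering
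\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Interference & $W(\alpha)$ & Least cost achieved in~\cite{SD} & Optimal cost $c(\alpha)$\\ \hline
$0\le\alpha\le1/2$ & $2-2\alpha$ & $2-2\alpha$ & $2-2\alpha$\\ \hline
$1/2<\alpha\le2/3$ & $2\alpha$ & $4\alpha$ & $7\alpha-2$\\ \hline
$2/3<\alpha\le3/4$ & $2-\alpha$ & $3-\alpha$ & $4-5\alpha/2$\\ \hline
$3/4<\alpha<1$ & $2-\alpha$ & $3-\alpha$ & $(5-\alpha)/2$\\ \hline
$\alpha=1$ & $1$ & $1$ & $1$\\ \hline
$1<\alpha<2$ & $\alpha$ & $1+\alpha$ & $1+\alpha$\\ \hline
$\alpha\ge2$ & $2$ & $4$ & $4$\\ \hline
\end{tabular}
\caption{The sum gDoF without CSI equal $W(\alpha)-c(\alpha)/T+o(1/T)$}
\label{tab}
\end{table}

\section{Interference Channel without CSI}
\label{sec:main}

Consider two single-antenna transmitters, each with an independent message for its own single-antenna receiver. With $P=\sqrt\rho$, the outputs in one coherence block are
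\begin{equation}\label{eq:model}
y_1=Ph_{11}x_1+P^\alpha h_{12}x_2+z_1,\qquad
y_2=Ph_{22}x_2+P^\alpha h_{21}x_1+z_2,
\end{equation}
where $x_i,y_i,z_i\in\mathbb C^T$ and $T\ge2$. The gains and noise entries are i.i.d.\ $\mathcal{CN}(0,1)$ and independent across blocks. No node knows their realizations, and there is no feedback. A codeword $X_i=(x_{i,1},\dots,x_{i,n})$ spans $n$ blocks and satisfies $\sum_j\E\|x_{i,j}\|^2\le nT$. If $C(\rho)$ is the sum capacity per time slot, the sum gDoF are
\begin{equation}
d(\alpha,T)=\limsup_{\rho\to\infty}\frac{C(\rho)}{\log\rho}.
\end{equation}
All of our lower bounds also hold for the limit inferior. We write $\beta=1-\alpha$ and, for $1/2<\alpha<1$,
\begin{equation}
\gamma=\min\{\beta,2\alpha-1\},\quad \gamma'=\max\{\beta,2\alpha-1\},\quad G=\min\{\beta,\gamma'-\gamma\}.
\end{equation}
In this range $\gamma+\gamma'=\alpha$, $W=1+\gamma$ and $G=\min\{1-\alpha,|3\alpha-2|\}$.

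Let $L=\log_2\rho$. We write $u\lesssim v$ if $u\le vL^{O(1)}$, and $\Os(v)$ for a quantity of norm $\lesssim v$. The implied constants may depend on $T$ and $\alpha$. A complex number of size $\Os(P^a)$ is specified within $\Os(P^b)$, $b\le a$, by $(a-b)L+o(L)$ bits. We say that this description \emph{costs} $a-b$.

Section~\ref{sec:ps} explains the mechanism. Sections~\ref{sec:ach} and~\ref{sec:out} state the inner and outer bounds, Section~\ref{sec:opt} combines them, and Section~\ref{sec:num} gives examples.

\subsection{Product Superposition Across Transmitters}
\label{sec:ps}

Suppose that the first entry of $x_1$ is the pilot $1$, and the first entry of $x_2$ is a data symbol $b$. For any gains $A,B$,
\begin{equation}\label{eq:absorb}
Ax_1+Bx_2=(A+Bb)\,x_1+B\,(x_2-bx_1).
\end{equation}
Receiver~1 can treat $A+Bb$ as its channel and $x_2-bx_1$ as the interference. For general inputs this gains nothing, because $x_2-bx_1$ still reveals $b$. But if
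\[
b\in P^{-\kappa}\mathbb Z[i],\qquad x_1(k)\in P^{-\zeta}\mathbb Z[i],\qquad x_2(k)\in P^{-\kappa-\zeta}\mathbb Z[i],
\]
then $x_2(k)-bx_1(k)$ lies in the same lattice as $x_2(k)$. The symbol $b$ then places no load on receiver~1. Receiver~2 can read it above the interference as long as $\kappa\le\beta$.

\subsection{Achievability}
\label{sec:ach}

For $1/2<\alpha<1$ define
\begin{equation}\label{eq:D}
D(\alpha,T)=\begin{cases}
2(T-2)\alpha+G, & \alpha\le2/3,\\
(T-2)(2-\alpha)+\beta+G/2, & \alpha>2/3.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:ach}
Consider the channel~\eqref{eq:model}. If $1/2<\alpha\le2/3$, then $Td(\alpha,T)\ge D(\alpha,T)$ for every $T\ge3$. If $2/3<\alpha<1$ and $\epsilon>0$, then $Td(\alpha,T)\ge D(\alpha,T)-\epsilon$ for all sufficiently large $T$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:achproof}.
\end{IEEEproof}

\begin{remark}
Rate splitting with Gaussian inputs~\cite[Theorem~1]{SD} achieves~\eqref{eq:D} with $G$ replaced by zero.
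\end{remark}

\subsection{Outer Bound}
\label{sec:out}

\begin{theorem}\label{thm:out}
Consider the channel~\eqref{eq:model} with $1/2<\alpha<1$. Then
\[
\limsup_{T\to\infty}\,\big[Td(\alpha,T)-D(\alpha,T)\big]\le0 .
\]
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:outproof}.
\end{IEEEproof}

\begin{remark}
The bound holds for arbitrary codes over any number of blocks. It assumes no pilots, linearity or lattice structure.
\end{remark}

\subsection{Optimality}
\label{sec:opt}

\begin{theorem}\label{thm:main}
Consider the channel~\eqref{eq:model}. For every $\alpha\ge0$,
\begin{equation}
\lim_{T\to\infty}T\big[W(\alpha)-d(\alpha,T)\big]=c(\alpha),
\end{equation}
where $c(\alpha)$ is given in Table~\ref{tab}.
\end{theorem}
\begin{IEEEproof}
For $1/2<\alpha<1$, substituting $G$ in~\eqref{eq:D} gives $D=TW-c$, and Theorems~\ref{thm:ach} and~\ref{thm:out} apply. The remaining values of $\alpha$ are treated in Section~\ref{sec:other}.
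\end{IEEEproof}

\subsection{Numerical Examples}
\label{sec:num}

At $\alpha=3/5$, both two-pilot training and Gaussian rate splitting lose $2.4$ gDoF per block, while the optimal loss is $2.2$. At $\alpha=3/4$, the three losses are $2.5$, $2.25$ and $2.125$. The function $c$ jumps at $\alpha=1/2$, $2/3$, $1$ and $2$, so the convergence in Theorem~\ref{thm:main} is not uniform in $\alpha$ near these points.

\section{Proof for Theorem~\ref{thm:ach}}
\label{sec:achproof}

We first treat $\alpha\le2/3$, where explicit pilots suffice, and then $\alpha>2/3$. Let
\[
\A_s=P^{-s}\mathbb Z[i]\cap\big([1,2)+i[1,2)\big),
\]
so that $|\A_s|=\rho^{s+o(1)}$. All symbols below are independent and uniform on their alphabets. The inputs are bounded, so a constant scaling meets the power constraint without changing any exponent. At each receiver, $A=Ph$ is the direct gain, $B=P^\alpha h'$ is the cross gain, and $y(k)$ is the output in slot $k$.

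With probability tending to one, $|h|,|h'|\in[1/L,L]$ and the noise has norm at most $L$. We work on this event. A symbol is \emph{resolved} if, with probability tending to one, the observation confines it to a list of $\rho^{o(1)}$ values. Its conditional entropy is then $o(L)$ by Fano's inequality. Entropies in this section are in units of $L$, and vanishing terms are omitted.

\subsection{Achievability for $1/2<\alpha\le2/3$}

Here $\gamma=2\alpha-1$ and $G=\beta-\gamma$. Transmit
\begin{equation}
x_1=(1,\ 0,\ a+P^{\gamma-1}p),\qquad x_2=(b,\ 1,\ v+P^{-\alpha}p'),
\end{equation}
with $a,p\in\A_\gamma^{T-2}$, $v,p'\in\A_\beta^{T-2}$ and $b\in\A_G$. Note that $BP^{\gamma-1}=\Os(1)$.

\begin{itemize}
\item Receiver~1 obtains $\tilde A=A+Bb$ and $B$ within $\Os(1)$ from the first two slots. By~\eqref{eq:absorb}, for $k\ge3$,
\[
y(k)=\tilde Aa_k+B(v_k-ba_k)+\tilde AP^{\gamma-1}p_k+\Os(1),
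\]
where $v_k-ba_k\in P^{-\beta}\mathbb Z[i]$. Up to powers of $L$, the three layers have spacings $P^{1-\gamma},P^\gamma,1$, and the terms below them have sizes $P^\alpha,P^\gamma,1$. Since $1-\gamma\ge\alpha$, the layers are resolved in turn. Hence $I(x_1;y_1)\ge2\gamma(T-2)$.

\item Receiver~2 obtains $A$ within $\Os(1)$ from slot~2. From $y(1)=Ab+B+\Os(1)$ it resolves $b$, because $G\le\beta$, and then obtains $B$ within $\Os(1)$. For $k\ge3$,
\[
y(k)=Av_k+Ba_k+AP^{-\alpha}p'_k+\Os(1).
\]
The spacings are $P^\alpha,P^\beta,1$, and so are the sizes of the terms below them. Hence $I(x_2;y_2)\ge G+2\beta(T-2)$.
\end{itemize}
Random coding with interference treated as noise achieves both mutual informations. Their sum is $2(T-2)\alpha+G$.

\subsection{Achievability for $2/3<\alpha<1$}

Fix $0<\eta<(3\alpha-2)/2$ and put
\[
\zeta=\beta+\eta,\qquad \kappa=\min\{\beta,3\alpha-2-2\eta\},\qquad \tau=\zeta+\kappa,\qquad \Lambda=P^{-\tau}\mathbb Z[i].
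\]
Then $\tau+\zeta\le\alpha$. In each block, one user is \emph{coarse} and the other is \emph{fine}:
\begin{align*}
x_{\rm c}&=(1,a_2,\dots,a_T)+P^{-\alpha}(0,0,p_3,\dots,p_T),\\
x_{\rm f}&=(b,v_2,\dots,v_T)+P^{-\alpha}(0,0,p'_3,\dots,p'_T).
\end{align*}
Here $a_k\in\A_\zeta$, $b\in\A_\kappa$ and $p_k,p'_k\in\A_\beta$. Also $v_k=\bar v_k+u_k$, with $\bar v_k\in\A_\tau$ and $u_k$ uniform on the square $[0,P^{-\tau})+i[0,P^{-\tau})$. Thus $v_k$ is uniform on a square of side $1+o(1)$. The common variable of the coarse user is $a$, and that of the fine user is $u$. Put $f_k=v_k-ba_k$. Since $ba_k\in\Lambda$,
\begin{equation}\label{eq:coset}
f_k\in u_k+\Lambda .
\end{equation}

The users exchange roles in alternate blocks, and we code over pairs of blocks. At either receiver, let $X,U$ be the input and common variable of its own user, and let $U'$ be the common variable of the other user. By the Han--Kobayashi bound~\cite[Sec.~6.5]{EK}, both users achieve private rate $R_p$ and common rate $R_c$ if
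\begin{equation}\label{eq:HK}
\begin{aligned}
R_p&\le I_1:=I(X;Y|U,U'), & R_p+R_c&\le I_2:=I(X;Y|U'),\\
R_p+R_c&\le I_3:=I(X,U';Y|U), & R_p+2R_c&\le I_4:=I(X,U';Y).
\end{aligned}
\end{equation}
Each $I_m$ is a sum $I_m^{\rm c}+I_m^{\rm f}$ over the two roles of the receiver's own user. The fine user sends no pilot, so we need the following lemma.

\begin{lemma}\label{lem:blind}
Let $\tau\le1$ and $(T-2)\eta>2$. Let $f_2,\dots,f_T$ be independent, each uniform on a square of side at least $1/2$ inside a fixed disc. Suppose that, with probability tending to one, $w_k=C\,(f_k+\Os(P^{-\tau-\eta}))$ for all $k$, where $C\ne0$ is unknown. Then $f$ can be recovered from $w$ and the cosets $f_k+\Lambda$ with probability tending to one, by a rule that does not depend on the squares.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:blind}.
\end{IEEEproof}

\subsubsection{Bounds on $I_1$}
The receiver knows $a$ and $u$, and forms $w_k=y(k)-a_ky(1)$ for $k\ge2$. Set $p_2=p'_2=0$.

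If its own user is coarse, then $w_k=Bf_k+AP^{-\alpha}p_k+\Os(1)$. Since $\alpha-\beta\ge\tau+\eta$, Lemma~\ref{lem:blind}, applied conditionally on $(a,b)$, recovers $f$. With probability tending to one $|f_2|\ge1/L$, so $w_2/f_2=B+\Os(1)$. Also $y(1)=A+\Os(P^\alpha)$. These estimates give each $p_k$ within $\Os(P^{-\beta})$, which resolves it.

If its own user is fine, then $w_k=Af_k+AP^{-\alpha}p'_k+\Os(1)$. The lemma again recovers $f$, and $w_2/f_2=A+\Os(1)$, which resolves $p'$. From $y(1)=Ab+\Os(P^\alpha)$ and $\kappa\le\beta$, the receiver resolves $b$, and hence $\bar v=f+ba-u$. Therefore
\begin{equation}\label{eq:I1}
I_1^{\rm c}\ge(T-2)\beta,\qquad I_1^{\rm f}\ge(T-2)\beta+(T-1)\tau+\kappa .
\end{equation}

\subsubsection{Bounds on $I_4$}
Suppose the own user is coarse. Given $(X,U')$, the output is specified up to a term of bounded variance by $A+Bb$, $B$ and $f$. By~\eqref{eq:coset},
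\begin{equation}\label{eq:hcond}
h(Y|X,U')\le1+\alpha+(T-1)\tau .
\end{equation}
Next, $h(y(1))\ge1$. Given the gains, the density of $Aa_k+Bv_k$ is at most a constant times $|A|^{-2}+P^{-2\zeta}|B|^{-2}$. Since $\zeta+\alpha\ge1$, each of the other slots contributes entropy at least $1$, and $h(Y)\ge T$.

Suppose the own user is fine. Then $h(Y|X,U')\le1+\alpha$. Moreover $h(Y|U')\ge T$, because $y(1)$ contains $Ab$ with $|b|\ge1$, and each other slot contains $Av_k$. Hence
\begin{equation}\label{eq:I4}
I_4^{\rm c}\ge T-1-\alpha-(T-1)\tau,\qquad I_4^{\rm f}\ge I_2^{\rm f}\ge T-1-\alpha .
\end{equation}

\subsubsection{Bounds on $I_2$ and $I_3$}
In this step, $O(1)$ denotes a term bounded independently of $T$. If the own user is coarse, then $y(k)/y(1)=a_k+\Os(P^{-\beta})$, so $I_2^{\rm c}\ge(T-1)\beta+I_1^{\rm c}$. Also $h(Y|U)\ge(T-1)\alpha$, because of the terms $Bv_k$. Together with~\eqref{eq:hcond}, this gives $I_3^{\rm c}\ge T(\alpha-\tau)-O(1)$.

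To bound $I_3^{\rm f}$, reveal $A$ and $B$. This increases the mutual information by at most $I(A,B;Y|X,U')\le1+\alpha$. For $k\ge3$ the receiver then knows $A\bar v_k+Ba_k$ within $\Os(P^\beta)$. We count the bounded differences $(\Delta,\Delta')\in\Lambda\times P^{-\zeta}\mathbb Z[i]$ with $|A\Delta+B\Delta'|\lesssim P^\beta$.

If $\Delta'=0$, then $\Delta=0$. If $\Delta'\ne0$, then $|\Delta|\lesssim P^{-\beta}|\Delta'|+P^{-\alpha}$, which leaves $\lesssim1+P^{2(\tau-\beta)}|\Delta'|^2$ values of $\Delta$. Each qualifies with probability $\lesssim P^{2(\beta-\alpha)}|\Delta'|^{-2}$ over $B$. The expected count is therefore
\[
\lesssim P^{2(\zeta+\beta-\alpha)}+P^{2(\zeta+\tau-\alpha)}\lesssim1 .
\]
By Markov's inequality $(\bar v_k,a_k)$ is resolved, and then so is $p'_k$. Hence $I_3^{\rm f}\ge T(\tau+\zeta+\beta)-O(1)$. In total,
\begin{equation}\label{eq:I23}
I_2\ge T(1+2\beta)-O(1),\qquad I_3\ge T(1+\beta+\eta)-O(1).
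\end{equation}

Choose $R_p$ to be the sum of the two bounds in~\eqref{eq:I1}, and $R_p+2R_c$ to be the sum of the two bounds in~\eqref{eq:I4}. Then $R_c=T(\alpha-\tau)-O(1)$, and
\[
R_p+R_c=(T-2)(2-\alpha)+\beta+\kappa/2=T(1+\beta)-O(1).
\]
For large $T$ we have $R_c>0$, and~\eqref{eq:I23} shows that the other two constraints in~\eqref{eq:HK} hold. The rate of one user per pair of blocks equals the sum rate per block. Since $\kappa\ge G-2\eta$ and $\eta$ is arbitrary, Theorem~\ref{thm:ach} follows.

\section{Proof for Theorem~\ref{thm:out}}
\label{sec:outproof}

The proof has three parts. We determine which signal levels a good code occupies, bound its sum rate in terms of hidden information, and then bound the hidden information.

Fix a sequence of reliable codes, and let $R_i$ be the rate of user $i$ per block, divided by $L$. We write $\sH$ and $\sI$ for entropy and mutual information divided by $nL$. Terms that vanish as $n\to\infty$ and then $\rho\to\infty$, at fixed $T$, are omitted. In this section and the next, $o(1)$ denotes a term that vanishes as $T\to\infty$, uniformly over codes.

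\subsection{Signal Levels of a Good Code}

We first remove the noise, as in~\cite{DJ}. Floors act on the real and imaginary parts of each entry. The following lemma holds for all $\alpha\ge0$.

\begin{lemma}\label{lem:det}
There exist independent inputs $X_1,X_2$ with $\|x_{i,j}\|\le L$ that have the following property. Let the gains be i.i.d., independent of the inputs, with the law $\mathcal{CN}(0,1)$ conditioned on $1/L\le|h|\le L$, and let
\[
y_1=\lfloor Ph_{11}x_1+P^\alpha h_{12}x_2\rfloor,\qquad y_2=\lfloor Ph_{22}x_2+P^\alpha h_{21}x_1\rfloor
\]
in each block. Then $R_i\le\sI(X_i;Y_i)$. If $\alpha\ge1$, then also $R_1+R_2\le\sI(X_1,X_2;Y_i)$ for $i=1,2$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:det}.
\end{IEEEproof}

We work with this model from now on, and bound entropies by giving descriptions. A bounded number of integers of size $L^{O(1)}$ per block can be added to any description at no cost. This includes flags that indicate which case applies to a block.

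For $x\ne0$, let $\iota$ be the first index that maximizes $|x(\iota)|$, and let $2^m\le|x(\iota)|<2^{m+1}$ with $m\in\mathbb Z$. Put $\tx=2^mx/x(\iota)$, and $\tx=0$ if $x=0$. Then $hx=\tilde h\tx$ with $|h|\le|\tilde h|\le2|h|$. For $s\ge0$ define the nested quantizers and their entropies,
\[
[x]_s=\big\lfloor2^{\lfloor s\log_2P\rfloor}x\big\rfloor,\qquad e_i(s)=\sH([\tX_i]_s).
\]
Thus $e_i(0)=0$, and $0\le e_i(s')-e_i(s)\le T(s'-s)$ for $s\le s'$.

Let $\theta=T^{-1/2}$. A block is \emph{good} if the smaller singular value of the matrix $[\tx_1\ \tx_2]$ is at least $P^{-\theta}$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:good}
Let $\alpha>1/2$. Suppose $e_i(s)\ge Ts-C$ for $i=1,2$, where $s>0$ and $C$ do not depend on $T$. Then the expected fraction of bad blocks is $O(\theta)$, and
\begin{equation}\label{eq:gains}
\sH(Y_i|X_1,X_2)\ge1+\alpha-o(1).
\end{equation}
\end{lemma}
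\begin{IEEEproof}
In a bad block, one of $\tx_1,\tx_2$ is within $\sqrt2P^{-\theta}$ of $\lambda$ times the other, for some $|\lambda|\le1$. Let $q$ be the expected fraction of blocks in which this holds for $\tx_1$. Given $X_2$, we describe $[\tx_1]_s$ in such a block at cost $\theta+T(s-\theta)$, by first giving $\lambda$ within $P^{-\theta}$. By independence,
\[
e_1(s)=\sH([\tX_1]_s|X_2)\le Ts-q(T-1)\theta ,
\]
so $q=O(\theta)$. The other case is symmetric.

In a good block, the inputs and $y_1$ determine $(Ph_{11},P^\alpha h_{12})$ within $O(P^\theta)$. Each value of $y_1$ thus has conditional probability $\lesssim\rho^{2\theta-1-\alpha}$. The gains are independent across blocks, so~\eqref{eq:gains} follows.
\end{IEEEproof}

For the rest of this section, $1/2<\alpha<1$. Since $D\ge TW-4$, we may assume that $R_1+R_2\ge TW-4$. The next lemma says that the levels $[0,\gamma]$ are nearly full and the levels $[\gamma',\alpha]$ are nearly empty.

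\begin{lemma}\label{lem:profile}
For $i=1,2$,
\begin{equation}\label{eq:profile}
\big[T\gamma-e_i(\gamma)\big]+\big[e_i(\alpha)-e_i(\gamma')\big]\le12 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Describing $P\tilde h_{11}$ and $P^\alpha\tilde h_{12}$ within $\Os(1)$ costs at most $2$. Together with $y_1$ and $x_1$, they give $\tx_2$ within $\Os(P^{-\alpha})$. Hence $e_2(\alpha)\le\sH(Y_1|X_1)+2$. Together with $[\tx_1]_s$ and $[\tx_2]_{s-\beta}$, where $\beta\le s\le1$, they give $y_1$ within $\Os(P^{1-s})$. Since $R_1\le\sH(Y_1)-\sH(Y_1|X_1)$,
\[
R_1+e_2(\alpha)\le e_1(s)+e_2(s-\beta)+T(1-s)+4 .
\]
Add this inequality at $s=\alpha$ to its counterpart for user~2 at $s=\beta$. The result is
\[
R_1+R_2+e_2(\alpha)\le e_2(\gamma)+e_2(\gamma')+T+8 .
\]
Since $W=1+\gamma$, this proves~\eqref{eq:profile} for $i=2$. The case $i=1$ is symmetric.
\end{IEEEproof}

In particular, Lemma~\ref{lem:good} applies with $s=\gamma$.

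\subsection{Sum Rate and Hidden Information}

Define the \emph{hidden information} of the two users by
\[
g_1=\sH([\tX_1]_\beta\,|\,Y_2,X_2),\qquad g_2=\sH([\tX_2]_\beta\,|\,Y_1,X_1).
\]

\begin{lemma}\label{lem:hidden}
The sum rate satisfies
\begin{align}
R_1+R_2&\le2(T-2)\alpha+g_1+g_2+o(1),\label{eq:B1}\\
R_1+R_2&\le(T-2)(2-\alpha)+\beta+\min\{g_1,g_2\}+o(1).\label{eq:B2}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $J_1=\sI(X_1;Y_2|X_2)$ and $J_2=\sI(X_2;Y_1|X_1)$. By the chain rule and~\eqref{eq:gains},
\begin{equation}\label{eq:R1}
R_1\le\sH(Y_1)-1-\alpha-J_2+o(1).
\end{equation}
Given $[\tx_1]_\beta$, and $\tilde h_{11}$ within $P^{-\beta}$, the output $y_1$ is known within $\Os(P^\alpha)$. Hence $\sH(Y_1)\le e_1(\beta)+\beta+T\alpha$. By independence, $e_1(\beta)\le J_1+g_1$. Therefore
\[
R_1\le(T-2)\alpha+g_1+J_1-J_2+o(1).
\]
Adding the symmetric inequality gives~\eqref{eq:B1}.

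For~\eqref{eq:B2}, give $(Y_1,X_1)$ to receiver~2. By~\eqref{eq:gains},
\begin{equation}\label{eq:R2}
R_2\le J_2+g_2+\sH(Y_2|Y_1,X_1,[\tX_2]_\beta)-1-\alpha+o(1).
\end{equation}
Let $\Pi$ be the projection onto the orthogonal complement of $x_1$. Then
\[
\Pi y_2=\mu\,\Pi y_1+\Os(P^\beta),\qquad \mu=P^\beta h_{22}/h_{12},\qquad \|\Pi y_1\|\lesssim P^\alpha .
\]
Describing $\mu$ within $P^{\beta-\alpha}$ costs $\alpha$, and gives $\Pi y_2$ within $\Os(P^\beta)$. Describing the remaining component of $y_2$ within $P^\beta$ costs at most $\alpha$.

In a good block the latter cost is smaller. There, $[\tx_2]_\beta$ gives a vector $\bar x$ with $y_2=P\tilde h_{22}\bar x+\Os(P^\alpha)$ and $\|\Pi\bar x\|\gtrsim P^{-\theta}$. So $\Pi y_2$ determines $P\tilde h_{22}$, and hence $y_2$, within $\Os(P^{\alpha+\theta})$. The cost falls to $\alpha+\theta-\beta$.

A final cost of $T\beta$ specifies $y_2$ exactly. The conditional entropy in~\eqref{eq:R2} is thus at most $2\alpha+(T-1)\beta+o(1)$, and
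\[
R_2\le J_2+g_2+(T-2)\beta+o(1).
\]
Add~\eqref{eq:R1} with $\sH(Y_1)\le T$. This gives~\eqref{eq:B2} with $g_2$, and symmetry gives it with $g_1$.
\end{IEEEproof}

\subsection{A Bound on the Hidden Information}

\begin{lemma}\label{lem:core}
$g_1+g_2\le G+o(1)$.
\end{lemma}

Theorem~\ref{thm:out} follows from this lemma, by~\eqref{eq:B1} if $\alpha\le2/3$ and by~\eqref{eq:B2} if $\alpha>2/3$.

To prove the lemma, fix a window length $0<w\le\gamma/5$, and a step $0<\delta\le w^2/8$ such that $\beta/\delta$ is an integer. Neither depends on $T$. Take $T$ so large that $\theta<\delta$. Below, $s$ and $\sigma$ are nonnegative multiples of $\delta$, with $\sigma<\beta$. The operator $\Pr$ includes an average over a uniformly chosen block index $j$.

\subsubsection{Colliding inputs}
For each $\sigma$, draw a conditionally independent copy of $X_2$ and of the gains at receiver~1, given $(Y_1,X_1,[\tX_2]_\sigma)$. Mark the copy with primes. The triple $(X_1,X_2,X_2')$ has the same law as $(X_1,X_2',X_2)$. Both inputs give the same output $y_1$, so in every block
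\begin{equation}\label{eq:collide}
\tx_2'=\lambda\tx_2+t\,\tx_1+\Os(P^{-\alpha}),
\end{equation}
where $\lambda=\tilde h_{12}/\tilde h'_{12}$ satisfies $|\lambda|^{\pm1}\lesssim1$, and $t$ is a scalar.

Call a block \emph{regular} if it is good for both $(x_1,x_2)$ and $(x_1,x_2')$. The expected fraction of irregular blocks is $O(\theta)$. Write $\|x\wedge x'\|^2=\|x\|^2\|x'\|^2-|\langle x,x'\rangle|^2$, and define
\[
\Phi_2(\sigma)=\big\{j\text{ regular}:\ \|\tx_{2,j}\wedge\tx'_{2,j}\|\ge P^{-\sigma-\delta}\big\}.
\]
This set is unchanged when $X_2$ and $X_2'$ are exchanged.

Take the wedge product of~\eqref{eq:collide} with $\tx_2$. In a regular block, $P^{-2\theta}\le\|\tx_1\wedge\tx_2\|\lesssim1$. Also $\|\tx_2'-\tx_2\|\lesssim P^{-\sigma}$, and $\sigma+\delta\le\beta<\alpha$. Hence, for regular $j$,
\begin{equation}\label{eq:t}
P^{-\sigma-\delta}\lesssim|t|\lesssim P^{-\sigma+2\theta}\ \text{ if }j\in\Phi_2(\sigma),\qquad
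|t|\lesssim P^{-\sigma-\delta+2\theta}\ \text{ otherwise}.
\end{equation}

We now describe $[\tX_2]_{\sigma+\delta}$ given $(Y_1,X_1,X_2')$. In a regular block, give the integers $\iota,m$ of $x_2$, and give $t$ within $P^{-\sigma-\delta}$. By~\eqref{eq:collide}, this determines $\lambda\tx_2$ within $\Os(P^{-\sigma-\delta})$. Rescaling its $\iota$th entry to $2^m\gtrsim P^{-\theta}$ gives $\tx_2$ to the same accuracy. By~\eqref{eq:t}, the cost is $\delta+2\theta$ on $\Phi_2(\sigma)$ and $2\theta$ on the other regular blocks. In an irregular block, describe the two gains at cost $2$, as in Lemma~\ref{lem:profile}.

Conditioning on the copy does not change $\sH([\tX_2]_{\sigma+\delta}|Y_1,X_1,[\tX_2]_\sigma)$. Summing over $\sigma$ therefore gives the case $i=2$ of
\begin{equation}\label{eq:gPhi}
g_i\le\delta\sum_\sigma\Pr\{j\in\Phi_i(\sigma)\}+o(1).
\end{equation}
The sets $\Phi_1(\sigma)$ are defined symmetrically, and all copies are placed on one probability space.

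\subsubsection{Local information}
Define
\[
\ell_i(j,s)=-\frac1{TL}\log_2 p\Big([\tx_{i,j}]_{s+w}\ \Big|\ [\tX_i]_s,\ [\tx_{i,1}]_{s+w},\dots,[\tx_{i,j-1}]_{s+w}\Big),
\]
where $p$ is the conditional probability mass function. This random variable is a function of $X_i$ alone. By the chain rule, its mean over $j$ and $X_i$ is $(e_i(s+w)-e_i(s))/T$.

Given $[\tx_{i,j}]_s$, the symbol $[\tx_{i,j}]_{s+w}$ takes $\lesssim\rho^{Tw}$ values. Hence $\E(\ell_i-w)^+$ vanishes as $\rho\to\infty$. Lemma~\ref{lem:profile} and Markov's inequality now show that, with probability $1-o(1)$,
\begin{align}
\ell_i(j,s)&\ge w-\delta &&\text{if } s+w\le\gamma,\label{eq:full}\\
\ell_i(j,s)&\le\delta &&\text{if } \gamma'\le s\le\alpha-w.\label{eq:empty}
\end{align}
The following lemma carries local information from one user to the other.

\begin{lemma}\label{lem:shift}
If $s+\sigma+w\le\alpha$, then
\[
\Pr\big\{j\in\Phi_2(\sigma),\ \ell_2(j,s+\sigma)<\ell_1(j,s)-2\delta\big\}=o(1).
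\]
The same holds with the users exchanged.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:shift}.
\end{IEEEproof}

\subsubsection{Forbidden sums}
The number of pairs $(s,\sigma)$ does not depend on $T$. So, with probability $1-o(1)$, the bounds~\eqref{eq:full} and~\eqref{eq:empty} hold for all $s$, and none of the events in Lemma~\ref{lem:shift} occurs. Fix such an outcome, and let
\[
\Sigma_i=\{\sigma\ge w:\ j\in\Phi_i(\sigma)\},\qquad \mathcal J=[\gamma'-\gamma+2w,\ \alpha-2w].
\]
We claim that no sum $S$ of one or more terms, taken alternately from $\Sigma_1$ and $\Sigma_2$, lies in $\mathcal J$.

Suppose otherwise. The sum has at most $1/w$ terms. Let $s_0$ be the least nonnegative multiple of $\delta$ with $s_0+S\ge\gamma'$. Then $s_0+w\le\gamma$ and $s_0+S+w\le\alpha$. Start from~\eqref{eq:full} at $s_0$ and apply Lemma~\ref{lem:shift} once for each term. For one of the two users, this gives
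\[
\ell_i(j,s_0+S)\ge w-\delta-2\delta/w>\delta ,
\]
which contradicts~\eqref{eq:empty}. The claim follows.

Since $\Sigma_i\subset[w,\beta)$ and $\beta\le\alpha-2w$, the claim for single terms shows that every element of $\Sigma_i$ is less than $\gamma'-\gamma+2w$. There are two cases.
\begin{itemize}
\item If $\alpha<2/3$, then $G=\gamma'-\gamma$. Let $S$ be the least multiple of $\delta$ in $\mathcal J$. The sets $\Sigma_1$ and $S-\Sigma_2$ are disjoint subsets of $\delta\mathbb Z\cap[0,S]$. Hence $\delta(|\Sigma_1|+|\Sigma_2|)\le G+2w+2\delta$.
\item If $\alpha\ge2/3$, then $\gamma=\beta$, and $\mathcal J$ has length $2\beta-4w>\beta$. If both sets were nonempty, their alternating partial sums would grow without bound in steps smaller than $\beta$, and one would land in $\mathcal J$. So one set is empty. The other lies in $[0,\min\{\beta,\gamma'-\gamma+2w\})$, and the same bound holds.
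\end{itemize}
The values $\sigma<w$ add at most $2(w+\delta)$ to the sum of the two bounds~\eqref{eq:gPhi}, and the exceptional outcomes add $o(1)$. Thus $g_1+g_2\le G+5w+o(1)$. Since $w$ is arbitrary, Lemma~\ref{lem:core} and Theorem~\ref{thm:out} are proved.

\section{Very Weak and Strong Interference}
\label{sec:other}

This section completes the proof of Theorem~\ref{thm:main}.

\subsection{Achievability}

The following values of $d_1+d_2$ are achievable by~\cite[Sec.~III]{SD}:
\begin{itemize}
\item $2(1-1/T)(1-\alpha)$ for $\alpha\le1/2$, by treating interference as noise;
\item $1-1/T$ for $\alpha=1$, by time division;
\item $\min\{2-4/T,\ \alpha-(1+\alpha)/T\}$ for $\alpha>1$, by rate splitting.
\end{itemize}
For large $T$, each of these equals $W(\alpha)-c(\alpha)/T$.

\subsection{Outer Bound}

We use the model of Lemma~\ref{lem:det}.

\subsubsection{$\alpha\le1/2$}
We use the side information of~\cite{ETW}, namely $s_1=\lfloor P^\alpha h_{21}x_1\rfloor$ and $s_2=\lfloor P^\alpha h_{12}x_2\rfloor$. In each block, define the levels
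\[
\nu_i=(1+\log_P\|x_i\|)^+,\qquad \omega_i=(\nu_i-\beta)^+,\qquad m_1=\max\{\nu_1-\omega_1,\omega_2\}\le\beta .
\]
They can be described to sufficient accuracy at no cost. Expectations below include an average over blocks.

Since $h_{21}$ has a bounded density, $\sH(S_1|X_1)\ge\E\omega_1$. Given $x_1$, the output $y_1$ locates $h_{11}$ within $\Os(P^{\omega_2-\nu_1})$. Given $h_{11}$ as well, it determines $s_2$ within $O(1)$. Hence
\[
\sH(Y_1|X_1,S_1)=\sH(Y_1|X_1)\ge\sH(S_2)+\E(\nu_1-\omega_2)^+ .
\]
Describing $h_{11}/h_{21}$ within $P^{-\omega_1}$ gives $y_1$ from $s_1$ within $\Os(P^{m_1})$. So $\sH(Y_1|S_1)\le\E[\omega_1+Tm_1]$. Finally, $(\nu_1-\omega_2)^+=m_1+\omega_1-\omega_2$. Therefore
\[
R_1\le\sI(X_1;S_1,Y_1)\le\sH(S_1)-\sH(S_2)+\E[\omega_2-\omega_1]+(T-1)\beta .
\]
Adding the symmetric inequality gives $R_1+R_2\le2(T-1)\beta$.

\subsubsection{$\alpha=1$}
By Appendix~\ref{app:det}, the sum rate is at most the capacity of the noncoherent channel with two transmit antennas and one receive antenna. That channel has $T-1$ degrees of freedom per block~\cite{ZT}.

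\subsubsection{$1<\alpha<2$}
We may assume $R_1+R_2\ge T\alpha-4$. Describing $\tilde h_{12}$ within $P^{1-\alpha}$ gives
\[
R_1+R_2\le\sH(Y_1)\le e_2(\alpha-1)+(\alpha-1)+T .
\]
Thus $e_2(\alpha-1)\ge T(\alpha-1)-5$, and likewise for user~1. By Lemmas~\ref{lem:det} and~\ref{lem:good}, $R_1+R_2\le T\alpha-1-\alpha+o(1)$.

\subsubsection{$\alpha\ge2$}
We may assume $R_1+R_2\ge2T-4$. Describing the gains gives
\[
R_1\le\sH(Y_1|X_2)\le\min\{T+\alpha-1,\ e_1(1)+1+\alpha\},
\]
and likewise for user~2. Thus $e_i(1)\ge T-2\alpha-4$. By Lemma~\ref{lem:good},
\[
R_1\le\sH(Y_1|X_2)-\sH(Y_1|X_1,X_2)\le T-2+o(1),
\]
and the same bound holds for $R_2$. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion and Discussion}

We determined the cost of unknown fading in the symmetric two-user interference channel, to first order in $1/T$, at every interference level. Under moderate interference, part of the cost can be recovered by hiding data in the other user's pilot slot. Hiding forces one user's signal to be finer than the other's, and this limits the total hidden information to $G$ per block. For $\alpha\le2/3$ all of it adds to the sum rate. For $\alpha>2/3$ the users take turns, and half of it does.

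For $1/2<\alpha<1$ and for $\alpha>1$, our outer bounds are asymptotic in $T$. They do not give the exact gDoF at a fixed coherence time. That question, the full gDoF region, and asymmetric link strengths are not settled here.

\appendices

\section{Proof of Lemma~\ref{lem:blind}}
\label{app:blind}

Put $\epsilon=P^{-\tau-\eta/2}$. With probability tending to one, $|f_2|\ge1/L$, and then
\[
w_k/w_2=f_k/f_2+\Os(P^{-\tau-\eta}).
\]
Accept a point $\hat f\in f_2+\Lambda$ in the fixed disc if $\hat fw_k/w_2$ is within $\epsilon$ of $f_k+\Lambda$ for every $k\ge3$. The true value $f_2$ is accepted for large $P$.

If $\hat f=f_2+\lambda$ is accepted with $\lambda\in\Lambda\setminus\{0\}$, then $\lambda f_k/f_2$ is within $2\epsilon$ of $\Lambda$ for every $k\ge3$. Given $f_2$, these $T-2$ variables are independent. Each is uniform on a square whose side is at least a constant times $P^{-\tau}$. So each lies within $2\epsilon$ of $\Lambda$ with probability $O(\epsilon^2P^{2\tau})=O(P^{-\eta})$.

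There are $O(P^{2\tau})$ candidates. A false one is therefore accepted with probability $O(P^{2\tau-(T-2)\eta})$, which tends to zero. Once $f_2$ is known, $f_k$ is the point of its coset nearest to $f_2w_k/w_2$.

\section{Proof of Lemma~\ref{lem:det}}
\label{app:det}

In this appendix, $X_i$ and $Y_i$ refer to the original channel~\eqref{eq:model}, and $H$ collects the gains. By Fano's inequality, $R_i\le\sI(X_i;Y_i)$.

For $\alpha\ge1$ we use the strong interference argument~\cite{CE}. Given $X_1$, multiply each $y_1$ by $P^{1-\alpha}$ and add independent Gaussian noise with covariance
\[
(P^{2\alpha}-P^{4-2\alpha})\,x_1x_1^*+(1-P^{2-2\alpha})\,I .
\]
The result has the same conditional law as $y_2$ given $(x_1,x_2)$. Hence $I(X_2;Y_2|X_1)\le I(X_2;Y_1|X_1)$, and $R_1+R_2\le\sI(X_1,X_2;Y_1)$. The same holds for receiver~2.

Let $V$ be $X_i$ or $(X_1,X_2)$. Quantizing the output loses at most
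\[
I(X_1,X_2,H;Y_i\,|\,\lfloor Y_i\rfloor)\le H(\lfloor Y_i\rfloor\,|\,X_1,X_2,H)-h(Z_i)=O(nT)
\]
bits of $I(V;Y_i)$.

Now replace each input vector of norm greater than $L$ by zero. Replace each gain whose modulus is outside $[1/L,L]$ by an independent draw from the conditioned law. Let $\bar Y_i$ be the resulting noiseless quantized output, and put $\Delta=\lfloor Y_i\rfloor-\bar Y_i$. Then
\[
I(V;\lfloor Y_i\rfloor)\le I(V;\bar Y_i)+H(\Delta).
\]
Since $\Delta_j$ has Gaussian integer entries, $H(\Delta_j)\le O(T)\big(1+\E\log(1+\|\Delta_j\|)\big)$.

In an unmodified block, $\|\Delta_j\|\le\|z_{i,j}\|+O(\sqrt T)$. By the power constraint, the expected fraction $q$ of modified blocks tends to zero. By Jensen's inequality, these blocks contribute at most $q\log(1+\rho^{O(1)}/q)=o(L)$ to the average of $\E\log(1+\|\Delta_j\|)$. Thus $H(\Delta)=o(nL)$.

Finally, $\bar Y_i$ depends on the inputs only through their modified versions, which are independent. So $V$ may be replaced by its modified version.

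\section{Proof of Lemma~\ref{lem:shift}}
\label{app:shift}

Let $\ell_2'$ be the function $\ell_2$ evaluated at the copy $X_2'$ drawn for level $\sigma$, and put
\[
\mathcal B=\{j\in\Phi_2(\sigma):\ \ell_2'(j,s+\sigma)<\ell_1(j,s)-2\delta\}.
\]
Since $X_2$ and $X_2'$ are exchangeable given $X_1$, it suffices to show that $\Pr\{j\in\mathcal B\}=o(1)$. We construct a prefix code for $[\tX_1]_{s+w}$, for a decoder that knows $([\tX_1]_s,X_2)$.

The codeword begins with a header. It flags the regular blocks and the set $\mathcal B$, and contains the following.
\begin{itemize}
\item For each irregular block, it contains $[\tx_2']_\alpha$, at cost $T\alpha$.
\item For each regular block, it contains $\lambda$ and $t$ from~\eqref{eq:collide} within $P^{-\alpha}$, at cost at most $3$.
\item For each regular block and each $r\in\{s,s+w\}$, it contains a correction index. By~\eqref{eq:collide} and~\eqref{eq:t}, the values $x_2$, $\lambda$, $t$ and $[\tx_1]_r$ determine $\tx_2'$ within $\Os(P^{-r-\sigma+2\theta})$. The index selects $[\tx_2']_{r+\sigma}$ among the remaining candidates, at cost $2T\theta$.
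\end{itemize}
The expected cost of the header is $O(T\theta)$ per block. From the header, the decoder obtains all of $[\tX_2']_{s+\sigma}$. It also obtains $[\tx'_{2,j}]_{s+\sigma+w}$ as soon as it knows $[\tx_{1,j}]_{s+w}$.

The blocks are then encoded in order. On reaching block $j$, the decoder knows the conditioning variables in both $\ell_1(j,s)$ and $\ell_2'(j,s+\sigma)$.
\begin{itemize}
\item If $j\notin\mathcal B$, send $[\tx_{1,j}]_{s+w}$ with the Shannon code for its conditional law, at cost $T\ell_1(j,s)$.
\item If $j\in\mathcal B$, send $[\tx'_{2,j}]_{s+\sigma+w}$ with the Shannon code for its conditional law, at cost $T\ell_2'(j,s+\sigma)$. Since $|t|\gtrsim P^{-\sigma-\delta}$ and $s+\sigma+w\le\alpha$, solving~\eqref{eq:collide} gives $\tx_{1,j}$ within $\Os(P^{-s-w+\delta})$. A further cost of $T\delta$ specifies $[\tx_{1,j}]_{s+w}$.
\end{itemize}
In each block of $\mathcal B$, this saves at least $T\delta$ relative to $T\ell_1(j,s)$. The expected cost of the code per block is therefore at most
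\[
e_1(s+w)-e_1(s)-T\delta\Pr\{j\in\mathcal B\}+O(T\theta).
\]
On the other hand, the expected length of a prefix code is at least the conditional entropy of what it encodes. Since $X_1$ and $X_2$ are independent, that entropy is
\[
\sH\big([\tX_1]_{s+w}\,\big|\,[\tX_1]_s,X_2\big)=e_1(s+w)-e_1(s).
\]
Hence $\Pr\{j\in\mathcal B\}=O(\theta/\delta)=o(1)$.

\end{document}
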